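\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ext}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title[]{Degenerate solutions of the critical equation for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension $N\ge3$ and for a dense set of orders $s\in(0,1)$, the critical equation for $(-\Delta)^s$ has a finite energy solution with a Jacobi field that does not come from conformal invariance. For $N\ge4$ and generic $s$, no function of the energy bounds the spectral gap of the linearized operator from below.
\end{abstract}

\maketitle

\section{Introduction}

We construct {\em linearly degenerate} finite energy solutions of the conformally invariant equation
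\begin{equation}\label{eq}
(-\Delta)^s u=|u|^{p-1}u \quad\text{in }\R^N,\qquad u\in\dot H^s(\R^N),\qquad p=\frac{N+2s}{N-2s},
\end{equation}
where $0<s<N/2$. Up to translation and dilation, its only positive solution is the bubble
$$
w(x)=\alpha_{N,s}(1+|x|^2)^{-\frac{N-2s}2},
$$
which is the extremal of the fractional Sobolev inequality; see Lieb \cite{lieb}, Chen, Li and Ou \cite{clo} and Li \cite{li}. D\'avila, del Pino and Sire \cite{dds} proved for $0<s<1$ that $w$ is nondegenerate: every bounded solution of $(-\Delta)^s\phi=pw^{p-1}\phi$ is a linear combination of $\frac{N-2s}2w+x\cdot\nabla w$ and the functions $\partial_iw$. As they do, we read $(-\Delta)^s\phi=h$ as saying that $\phi=(-\Delta)^{-s}h$ is the Riesz potential of $h$.

\medskip
Equation \eqref{eq} also has many sign-changing solutions. For $s=1$ the first ones are due to Ding \cite{ding}, and solutions made of many bubbles were built by del Pino, Musso, Pacard and Pistoia \cite{dmpp1,dmpp2}. For $s<1$ see Fang \cite{fang} and Garrido and Musso \cite{gm}. To use such a solution $u$ as a profile in a bubbling construction, or to follow an evolution near it, one needs to know the solutions of
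\begin{equation}\label{lin}
(-\Delta)^s\phi=p|u|^{p-1}\phi,\qquad \phi\in\dot H^s(\R^N).
\end{equation}
Conformal invariance supplies the space $\mathcal J_u$ spanned by
\begin{gather*}
\partial_iu,\qquad x_i\partial_ju-x_j\partial_iu,\qquad \tfrac{N-2s}2u+x\cdot\nabla u,\\
(N-2s)x_iu+2x_i\,x\cdot\nabla u-|x|^2\partial_iu .
\end{gather*}
The solution $u$ is called {\em nondegenerate} if \eqref{lin} has no solution outside $\mathcal J_u$.

Duyckaerts, Kenig and Merle \cite{dkm} introduced this condition for $s=1$ as the hypothesis of their rigidity theorem for the energy critical wave equation. They remarked that no solution violating it was known. It has since been verified for several families, by Musso and Wei \cite{mw}, Medina, Musso and Wei \cite{mmw}, Neves and Pistoia \cite{np}, and Liu and Sun \cite{ls}. To our knowledge, no degenerate solution of \eqref{eq} has been found for any $N$ and $s$.

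\medskip
Our main result is that the theorem of \cite{dds} cannot be extended to all solutions on any interval of orders in $(0,1)$. We measure the energy in units of the bubble, $\mathcal E(u)=\int|u|^{p+1}/\int w^{p+1}$.

\begin{theorem}\label{main}
Let $N\ge3$ and let $I$ be an open subinterval of $(0,\max\{1,\frac N2-1\})$. There are orders $s_k\in I$ and degenerate solutions $u_k$ of \eqref{eq} with $s=s_k$ such that $\mathcal E(u_k)\to\infty$. In particular, the orders at which \eqref{eq} has a degenerate solution are dense in $(0,1)$.
\end{theorem}

These orders also affect the typical ones. The operator $L_u\phi=\phi-(-\Delta)^{-s}(p|u|^{p-1}\phi)$ on $\dot H^s$ is a compact self-adjoint perturbation of the identity. Its spectral gap
$$
\delta(u)=\inf\big\{\|L_u\phi\|_{\dot H^s}:\ \phi\perp\mathcal J_u,\ \|\phi\|_{\dot H^s}=1\big\}
$$
vanishes exactly when $u$ is degenerate.

\begin{theorem}\label{generic}
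Let $N\ge3$ and let $\Phi:(0,\infty)\to(0,\infty)$ be any continuous function. For all $s$ in a dense $G_\delta$ subset of $(0,\frac N2-1)$, equation \eqref{eq} has solutions $u_k$ with $\mathcal E(u_k)\to\infty$ and $\delta(u_k)<\Phi(\mathcal E(u_k))$.
\end{theorem}

We do not decide whether a degenerate solution exists at exactly $s=1$. Theorem \ref{main} does show that $s=1$ is a limit of degenerate orders in every dimension $N\geq3$, from both sides if $N\ge5$. Hence nondegeneracy of all solutions of the classical equation cannot be proved by an argument that survives a small change of the order.

\medskip
Our solutions carry negative bubbles on a fine rectangular lattice in a Clifford torus. The additional Jacobi field dilates the bubbles in every other row and contracts the remaining ones. Its eigenvalue is governed by an alternating lattice sum, and the shape of the lattice can be chosen so that this sum changes sign in any given interval of orders.

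Placing bubbles on a Clifford torus is an idea of \cite{dmpp2}, for $s=1$ and $N\ge5$, and using their number as the large parameter goes back to Wei and Yan \cite{wy}. When $N=3$ and $s>\frac12$ the layer of bubbles changes the background at leading order; a similar effect for bubbles on a circle appears in \cite{poly}. We treat that case with the a priori estimates and degree arguments of Brezis and Turner \cite{bt} and de Figueiredo, Lions and Nussbaum \cite{fln}. The theorem of \cite{dds}, which concerns all bounded solutions, lets us work throughout in the supremum norm.

\section{Proof of Theorem \ref{main}}

We pass to the sphere $\Sp\subset\R^{N+1}$. Put $\lambda=N-2s$, $f(u)=|u|^{p-1}u$ and
$$
Gh(x)=\int_{\Sp}g(x,y)h(y)\,dy,\qquad g(x,y)=c_{N,s}|x-y|^{-\lambda},
$$
with $c_{N,s}$ chosen so that $G1=1$. Stereographic projection followed by multiplication by $w$ turns bounded solutions of
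\begin{equation}\label{sph}
u=Gf(u),\qquad\qquad \varphi=G(V\varphi),\quad V=p|u|^{p-1},
\end{equation}
into solutions of \eqref{eq} and \eqref{lin}. Such a $u$ is of class $C^1$, and $\mathcal E(u)$ is the mean of $|u|^{p+1}$. The space $\mathcal J_u$ consists of the functions $Xu+\frac\lambda{2N}(\operatorname{div}X)u$, where $X$ is a conformal vector field.

On spherical harmonics of degree $l$ the operator $G$ acts by $\prod_{j=0}^{l-1}\frac{2j+\lambda}{2j+2N-\lambda}$. Thus the kernel of $I-pG$ consists of the harmonics of degree one. The proof in \cite{dds} uses only this fact and an iterated decay estimate for the Riesz potential, so its conclusion holds for all $0<s<N/2$. We use it in this range.

We write $\|\cdot\|$ for the supremum norm and $\mathfrak B$ for the space of bounded Borel functions on $\Sp$. The operator $G$ maps bounded subsets of $\mathfrak B$ to equicontinuous sets, and $\|Gh_k\|\to0$ whenever $h_k$ is bounded and tends to zero in measure. Both facts are uniform for $s$ in compact intervals.

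After shrinking $I$, we may assume that one of the following holds on $\bar I$:
$$
\text{(A)}\quad \lambda>2,\qquad\qquad \text{(B)}\quad N=3\ \text{ and }\ 1<\lambda<2 .
$$

\subsection*{The shape of the lattice}
For $\tau>0$ let $a_{ij}=(i^2+\tau^2j^2)^{-\lambda/2}$, with $a_{00}=0$, and set
$$
D(\lambda,\tau)=\frac12\sum_{(i,j)\in\mathbb Z^2}(-1)^i(a_{ij}-a_{i+1,j}).
$$
The series converges absolutely and is analytic for $\lambda>1$. For $\lambda>2$ it equals $\sum(-1)^ia_{ij}$, and therefore
\begin{equation}\label{theta}
\Gamma(\tfrac\lambda2)D(\lambda,\tau)=\int_0^\infty\big(\vartheta_-(y)\vartheta_+(\tau^2y)-1\big)y^{\frac\lambda2-1}dy,\qquad \vartheta_\pm(y)=\sum_{i\in\mathbb Z}(\pm1)^ie^{-i^2y}.
\end{equation}
Recall that $0<\vartheta_-<1$ and that $\vartheta_-(y)=O(e^{-c/y})$ as $y\to0$. So the integral is analytic for $\lambda>0$, and \eqref{theta} holds for all $\lambda>1$.

The integral is strictly decreasing in $\tau$, tends to $+\infty$ as $\tau\to0$, and is negative for large $\tau$. It therefore has a unique zero $\tau(\lambda)$. This zero is not constant on any interval. Otherwise, for that value of $\tau$, the integral would vanish for all $\lambda>0$, whereas it tends to $-\infty$ as $\lambda\to0$. We can thus fix $s_1<s_2$ in $I$ and a rational number $\tau$ such that
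\begin{equation}\label{sign}
D(N-2s_1,\tau)\,D(N-2s_2,\tau)<0 .
\end{equation}
From now on $s\in[s_1,s_2]$, and all estimates are uniform in $s$.

\subsection*{The limit problem}
Write points of $\R^{N+1}$ as $(z_1,z_2,x')\in\mathbb C^2\times\R^{N-3}$ and let
$$
R_{\alpha,\beta}(z_1,z_2,x')=(e^{i(\alpha+\beta)}z_1,e^{i(\alpha-\beta)}z_2,x'),\qquad \xi_0=\tfrac1{\sqrt2}(1,1,0).
$$
The points $R_{\alpha,\beta}\xi_0$ form a torus $T$, and $|R_{\alpha,\beta}\xi_0-\xi_0|^2=2-2\cos\alpha\cos\beta$.

Let $H_0$ be the group generated by the conjugation $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$, the exchange of $z_1$ and $z_2$, and the orthogonal maps of $x'$. Its only fixed vectors are the multiples of $\xi_0$. Let $H$ be generated by $H_0$ and all $R_{\alpha,\beta}$. Denote by $C_H$ the space of continuous $H$-invariant functions, and by $\Pi$ the average over $H$. No nonzero harmonic of degree one is $H$-invariant, so
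\begin{equation}\label{inv}
I-pG\ \text{ is invertible on } C_H .
\end{equation}
Define
$$
\Theta=0\ \text{ in case (A)},\qquad \Theta(x)=\frac{\int_Tg(x,y)\,dy}{\int_Tg(\xi_0,y)\,dy}\ \text{ in case (B)},
$$
and consider the compact map of $\mathfrak B\times\R$
$$
\mathcal M_s(v,t)=\big(\Pi\, Gf(v-t\Theta),\ v(\xi_0)\big).
$$
Its range lies in $C_H\times\R$. Hence the Leray--Schauder degree of $I-\mathcal M_s$ is the same in all closed subspaces containing $C_H\times\R$.

\begin{lemma}\label{limit}
There is a bounded, relatively open set $\mathcal O\subset[s_1,s_2]\times\mathfrak B\times\R$ on which $t$ has a positive lower bound, such that $\mathcal M_s(v,t)\ne(v,t)$ for $(s,v,t)\in\partial\mathcal O$ and $\deg(I-\mathcal M_s,\mathcal O_s,0)\neq0$. In case {\rm(A)} the only fixed point in the slice $\mathcal O_s$ is $(1,1)$.
\end{lemma}

\begin{proof}
In case (A), by \eqref{inv}, we may take for $\mathcal O_s$ a small ball around $(1,1)$.

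In case (B) put $G_Th=Gh-Gh(\xi_0)\Theta$ for $h\in C_H$, and $\zeta=G_T1=1-\Theta$. We use the domination principle for Riesz potentials of order $2s\le2$ \cite[Theorems 1.27 and 1.29]{landkof}. It says that if the potential of a positive measure of finite energy is bounded by the potential of another positive measure on the support of the first, then it is so everywhere. This transfers to the sphere by stereographic projection. Since surface measure on $T$ has finite energy, we obtain
\begin{equation}\label{pos}
0\le G_Th\le Gh\qquad\text{if }h\ge0 .
\end{equation}

Let $d(x)=\operatorname{dist}(x,T)$. We claim that $\zeta\ge c\,d^{2-\lambda}$. Transferred to $\R^3$, the function $\zeta$ is nonnegative, and off the torus it is smooth with positive fractional Laplacian. So it cannot vanish there. Near $T$ we may assume by symmetry that
$$
x\cdot R_{\alpha,\beta}\xi_0=\cos d\cos\alpha\cos\beta-\sin d\sin\alpha\sin\beta .
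$$
As $|\sin\alpha\sin\beta|\le1-\cos\alpha\cos\beta$, this gives $|x-y|^2=(1+O(d))(|\xi_0-y|^2+d^2)$ for $y\in T$. Integrating over $T$, we find $\zeta\ge c\,d^{2-\lambda}-Cd$, and the claim follows because $\lambda>1$.

Let $\bar g(x,y)$ be the average of $g(x,R_{\alpha,\beta}y)$ over $\alpha,\beta$. The operator $G_T$ has the symmetric kernel
$$
g_T(x,y)=\bar g(x,y)-\bar g(\xi_0,\xi_0)\Theta(x)\Theta(y),
$$
which vanishes for $y\in T$. Since $\lambda<2$, we can fix $q$ with $p<q<\min\{p+1,\frac2{\lambda-1}\}$. The orbits of the rotations $R_{\alpha,\beta}$ are unions of great circles, and the potential of a great circle is bounded by a multiple of the distance to it raised to the power $1-\lambda$. Hence $\|\bar g(\cdot,y)\|_{L^q}\le C$.

If $y$ is near $T$ and $y_0$ is the nearest point of $T$, then
$$
|\bar g(x,y)-\bar g(x,y_0)|\le C\int_0^{d(y)}\varrho^{1-\lambda}d\varrho+C\,d(y)\int_{d(y)}^\infty\varrho^{-\lambda}d\varrho\le C\zeta(y).
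$$
Altogether,
\begin{equation}\label{ker}
\|g_T(\cdot,y)\|_{L^q}\le C\zeta(y)\qquad\text{for all }y .
\end{equation}

For $b\ge0$, consider on $C_H\times\R$ the map $(v,t)\mapsto\big(G((v-t\Theta)_+^p+b),v(\xi_0)\big)$. At a fixed point, $u=v-t\Theta$ satisfies $u=G_T(u_+^p+b)\ge0$. By the symmetry of $g_T$ and H\"older's inequality,
$$
\int(u^p+b)\zeta=\int u\le\Big(\int u^p\zeta\Big)^{\frac1p}\Big(\int\zeta^{-\frac1{p-1}}\Big)^{\frac{p-1}p}.
$$
The last integral is finite because $p>2$. So $b$ and $\int u^p\zeta$ are bounded, and $\|u\|_{L^q}\le C$ by \eqref{ker}. Then \eqref{pos} gives
$$
\|u\|\le C\|u^p+b\|_{L^{q'}}\le C\big(1+\|u\|^{p-q+1}\big).
$$
Thus all fixed points satisfy $\|v\|,|t|<R$ for some $R$, and there are none for large $b$. The total degree for $b=0$ is therefore zero.

For $b=0$ the origin has index one, since the derivative there is nilpotent. The other fixed points have $\|u\|\ge1$ by \eqref{pos}. They form a compact set, on which $t=G(u^p)(\xi_0)>t_0$ for some $t_0>0$. Hence the degree equals $-1$ on
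$$
\mathcal O_s=\big\{\|v\|<R,\ \ t_0<t<R,\ \ \inf(v-t\Theta)>-\tfrac12\big\}.
$$
Finally, deform $u_+^p$ into $f(u)$ through $u_+^p-\theta u_-^p$, $0\le\theta\le1$. A fixed point in the closure of $\mathcal O_s$ satisfies $\|u_-\|\le\|u_-\|^p$ by \eqref{pos}, so $u_-=0$. The deformation thus changes neither the fixed points nor the degree.
\end{proof}

\subsection*{The bubbles}
Let $k\to\infty$ through even integers for which $k/\tau$ is an integer. Let $H_k$ be generated by $H_0$, $R_1=R_{\pi/k,0}$ and $R_2=R_{0,\pi\tau/k}$. The lattice $\Lambda=H_k\xi_0\subset T$ has $2k^2/\tau$ points, and the stabilizer of $\xi_0$ is $H_0$.

Since $k$ is even, there is a character $\chi$ of $H_k$ with $\chi(R_1)=-1$ and $\chi=1$ on $R_2$ and $H_0$. We also regard $\chi$ as a function on $\Lambda$. A function $\varphi$ is called {\em twisted} if $\varphi\circ R=\chi(R)\varphi$ for all $R\in H_k$.

Let $B_\xi$ be the ball of radius $\rho_0/k$ around $\xi\in\Lambda$, with $\rho_0$ so small that the balls of twice this radius are disjoint. Put $B=B_{\xi_0}$, $\mathcal B=\bigcup B_\xi$, and $\sigma(x)=k|x-\xi_0|$ on $B$. If $h$ is an $H_0$-invariant function on $B$, then $\ext h$ and $\ext h_\chi$ denote its $H_k$-invariant and twisted extensions, both zero outside $\mathcal B$.

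We write $\sum'$ for a sum over those $\xi\in\Lambda$ with $x\notin B_\xi$. Counting lattice points gives
\begin{equation}\label{sums}
\Sigma:=\sum_{\xi\ne\xi_0}|\xi-\xi_0|^{-\lambda}\asymp k^{\max\{\lambda,2\}},\qquad {\sum}'|x-\xi|^{-\lambda}\le C\Sigma,\qquad {\sum}'|x-\xi|^{-\beta}\le C_\beta k^\beta
\end{equation}
for $\beta>2$. For $t$ in the range given by Lemma \ref{limit}, define $m$, $\mu$ and $\ve$ by
$$
m=(4\mu)^{\lambda/2}=t/\Sigma,\qquad \ve=k^\lambda/\Sigma\asymp mk^\lambda .
$$
Then $\mu\le Ck^{-2}$. Also $\ve\asymp1$ in case (A) and $\ve\asymp k^{\lambda-2}$ in case (B). All terms $o(1)$ below refer to $k\to\infty$ and are uniform on $\overline{\mathcal O}$.

The conformal images of the constant $1$,
$$
U_\xi(x)=m\big(4\mu^2+(1-\mu^2)|x-\xi|^2\big)^{-\lambda/2},
$$
satisfy $U_\xi=GU_\xi^p$. Their derivatives $Z_\xi=\mu\,\partial_\mu U_\xi$ satisfy $Z_\xi=G(pU_\xi^{p-1}Z_\xi)$ and $|Z_\xi|\le CU_\xi$. Moreover,
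\begin{equation}\label{far}
Z_\xi(x)=\tfrac\lambda2m|x-\xi|^{-\lambda}\big(1+O(\mu^2|x-\xi|^{-2})\big)\qquad\text{outside }B_\xi .
\end{equation}
We drop the index when $\xi=\xi_0$. Note that $U\ge c\,\ve$ on $B$.

By \eqref{sums}, the function $A=\sum'U_\xi$ is bounded and
\begin{equation}\label{A}
A(\xi_0)=t+o(1),\qquad |A-A(\xi_0)|\le C\ve\sigma\quad\text{on }B .
\end{equation}
Also $A-t\Theta\to0$ locally uniformly off $T$. In case (A) this holds because $mk^2\to0$, and in case (B) it is the convergence of Riemann sums.

Let $Q=pU^{p-1}\one_B$ and $Kr=G(Qr)|_B$. Since $Q\le C\mu^{2s}(\mu+|x-\xi_0|)^{-4s}$, scaling gives a number $\nu>0$ such that
\begin{equation}\label{GQ}
GQ(x)\le C\big(1+|x-\xi_0|/\mu\big)^{-\nu},\qquad \|G(Q\one_{\{|\cdot-\xi_0|>M\mu\}})\|\le CM^{-\nu}.
\end{equation}
As $k\mu\to0$, it follows that $\|G(Q\sigma)\|=o(1)$.

Next, $Q\le C\mu^{\theta-2s}|x-\xi_0|^{-\theta}$ with $\theta=\min\{4s,N-\lambda/4\}$. Hence $\int Q\le C(k^{-N}+m^{3/2})$, and so $\Sigma\int Q=o(1)$. Together with \eqref{sums} and \eqref{GQ}, this shows that different balls hardly interact through $Q$:
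\begin{equation}\label{dec}
G\ext{Qr}=\ext{Kr}+o(1)\|r\|,\qquad G\ext{Qr}_\chi=\ext{Kr}_\chi+o(1)\|r\| .
\end{equation}
Indeed, at a point $x$, a ball that does not contain $x$ but whose double does contributes $O((k\mu)^\nu)\|r\|$. The more distant balls contribute $O(\Sigma\int Q)\|r\|$ in total.

\subsection*{The linear problem on one ball}
In the coordinates $x=\exp_{\xi_0}(2\mu y)$, the measure $m^{-1}QZ\,dx$ has density bounded by $Cw^p$. It converges to a nonzero multiple of $w^{p-1}Z_\infty\,dy$, where $Z_\infty=\frac\lambda2w+y\cdot\nabla w$. By scaling, $p\int w^{p-1}Z_\infty=-\frac\lambda2\int w^p\ne0$. We may therefore define
$$
\ell(h)=\frac{\int QZh}{\int QZ},\qquad \hat Z=\frac Z{\ell(Z)} .
$$
Then $\ell(1)=\ell(\hat Z)=1$ and $|\ell(h)|\le C\|h\|$, and $\ell(h)=o(1)$ if $|h|\le\sigma$. Also $|\ell(Z)|\asymp1/m$, so $\|\hat Z\|\le C$.

\begin{lemma}\label{ball}
Let $k$ be large. If $r,h$ are bounded $H_0$-invariant functions on $B$ and $r-Kr=h+c\hat Z$ with $c\in\R$, then
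$$
\|r\|+|c|\le C\big(\|h\|+|\ell(r)|\big),\qquad c=-\ell(h)+o(1)\|r\| .
$$
For each such $h$ there is exactly one solution $(r,c)$ with $\ell(r)=0$.
\end{lemma}

\begin{proof}
We have $|Z-G(QZ)|\le CG(U^p\one_{B^c})\le Cm^pk^N$. By the symmetry of $G$,
$$
|\ell(r-Kr)|\le Cm^{p-1}k^N\|r\|\int Q\le C(\mu k)^{2s}\|r\|\,\Sigma\int Q=o(1)\|r\| .
$$
This gives the formula for $c$.

If the estimate fails, there is a sequence with $k\to\infty$, $s$ convergent, $\|r\|=1$ and $\|h\|+|\ell(r)|\to0$. Then $c\to0$ and $r=Kr+o(1)$. In the coordinates $y$, the functions $Kr$ are equicontinuous, and they decay uniformly by \eqref{GQ}. A subsequence therefore converges to a bounded solution $r_\infty\neq0$ of the equation linearized at $w$. This limit is invariant under $H_0$, which fixes no nonzero tangent vector at $\xi_0$. By \cite{dds}, $r_\infty$ is a multiple of $Z_\infty$. But $\ell(r)\to0$ gives $\int w^{p-1}Z_\infty r_\infty=0$, a contradiction.

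The last assertion follows from the Fredholm alternative.
\end{proof}

\subsection*{A continuum of solutions}
Let $(s,v,t)\in\overline{\mathcal O}$ with $v$ invariant under $H_k$. By Lemma \ref{ball}, solve
$$
r-Kr=v-A+c\hat Z\quad\text{on }B,\qquad \ell(r)=0 .
$$
Then $\|r\|\le C$, and $c=t-\ell(v)+o(1)$ by \eqref{A}. Put
$$
u=v-\sum_{\xi\in\Lambda}U_\xi+\ext{Kr+c\hat Z},\qquad \mathcal F=G\Big(f(u)+\sum_{\xi\in\Lambda}U_\xi^p\Big)-\ext{Kr}.
$$
Thus $u=r-U$ on $B$ and $u=v-A$ outside $\mathcal B$. The map $\mathcal T_s(v,t)=(\mathcal F,t-c)$ is compact and jointly continuous. At each of its fixed points we have $c=0$ and $u=Gf(u)$.

To estimate $\mathcal F$, write $f(u)+\sum U_\xi^p=F+\ext{Qr+n}$, where
$$
F=\one_{\mathcal B^c}f(v-A)+{\sum}'U_\xi^p,\qquad n=f(r-U)+U^p-Qr .
$$
The function $F$ is bounded, and $F-f(v-t\Theta)\to0$ locally uniformly off $T$. For every $\eta>0$ we have $|n|\le(\eta Q+C_\eta)|r|$, as one sees by separating large from bounded values of $U$. Since $|\mathcal B|\to0$, estimates \eqref{GQ} and \eqref{dec} yield
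\begin{equation}\label{F}
\mathcal F=GF+o(1)\|r\|=Gf(v-t\Theta)+o(1).
\end{equation}

Consider the homotopy $\theta\mathcal T_s+(1-\theta)\mathcal M_s$ on $H_k$-invariant pairs. Take any sequence of its fixed points in $\overline{\mathcal O}$ with $k\to\infty$. By \eqref{F}, a subsequence converges uniformly to some $(s,v,t)$ with $v$ continuous. Every element of $H$ is within $O(1/k)$ of $H_k$, so $v\in C_H$. Passing to the limit, we get $\mathcal M_s(v,t)=(v,t)$.

By Lemma \ref{limit}, the homotopy therefore has no fixed points on $\partial\mathcal O$ when $k$ is large, and $I-\mathcal T_s$ has nonzero degree. The Leray--Schauder continuation theorem \cite{lsch} now provides a compact connected set $\mathcal C\subset\mathcal O$ of fixed points of $\mathcal T_s$ that meets both $s=s_1$ and $s=s_2$.

We claim that, on $\mathcal C$,
\begin{equation}\label{r}
|r|\le\ve\big(C\sigma+o(1)\big)\quad\text{in }B .
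\end{equation}
Let $h=r-Kr=v-A$, and recall that $v=GF+o(1)\|r\|$. The oscillation of $GF$ on $B$ is $o(\ve)$. In case (A) this follows from equicontinuity. In case (B), $\nabla GF$ is bounded because $\lambda+1<N$, and $1/k=o(\ve)$ because $\lambda>1$. With \eqref{A} we obtain
$$
|h-h(\xi_0)|\le C\ve\sigma+o(\ve+\|r\|).
$$
Since $c=0$, Lemma \ref{ball} gives $\ell(h)=o(\|r\|)$, whence $h(\xi_0)=o(\ve+\|r\|)$. The same lemma now gives $\|r\|\le C\ve$, and so $|h|\le\ve(C\sigma+o(1))$. Finally, $Kr=r-h$ satisfies
$$
(I-K)Kr=Kh=o(\ve),\qquad \ell(Kr)=-\ell(h)=o(\ve).
$$
Hence $Kr=o(\ve)$, and \eqref{r} follows.

In particular, $\int_B|u|^{p+1}\to|\Sp|$ while $u$ is bounded outside $\mathcal B$. So
\begin{equation}\label{energy}
\mathcal E(u)=(2/\tau+o(1))\,k^2\qquad\text{on }\mathcal C .
\end{equation}

\subsection*{The linearized equation on twisted functions}
Let $u$ be a solution given by a point of $\mathcal C$. The potential $V=p|u|^{p-1}$ is bounded outside $\mathcal B$. On $B$ we have $|r|\le C\ve\le CU$, so $|V-Q|\le CQ|r|/U$. By \eqref{r},
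\begin{equation}\label{V}
|V-Q|\le Q\big(C\sigma+o(1)\big),\qquad |(V-Q)Z|\le\ve Q\big(C\sigma+o(1)\big)\quad\text{on }B .
\end{equation}
If $h$ is bounded and twisted, then $Gh$ changes sign under $R_1$, which moves points by $O(1/k)$. By equicontinuity,
\begin{equation}\label{osc}
\|Gh\|=o(1)\|h\| .
\end{equation}
Combining \eqref{dec}, \eqref{V} and \eqref{osc}, we find for twisted $\omega$ that
$$
G(V\omega)=\ext{K\omega}_\chi+o(1)\|\omega\| .
$$
By Lemma \ref{ball} and a Neumann series, for every bounded twisted $E$ there is a unique pair $(\omega,e)$, with $\omega$ bounded and twisted and $e\in\R$, such that
\begin{equation}\label{tw}
\omega-G(V\omega)=E+e\ext{\hat Z}_\chi,\qquad\ell(\omega)=0 .
\end{equation}
Moreover, $e=-\ell(E)+o(1)\|E\|$.

We apply this to $E=G(V\ext Z_\chi)-\ext Z_\chi$. Then $\varphi=\ext Z_\chi+\omega$ satisfies
\begin{equation}\label{phi}
\varphi-G(V\varphi)=e\ext{\hat Z}_\chi,\qquad \ell(\varphi)=\ell(Z)\ne0,
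\end{equation}
and $e$ is a continuous function on $\mathcal C$.

To compute $e$, use the equation for $Z_\xi$ to write
\begin{equation}\label{E}
E={\sum}'\chi(\xi)Z_\xi+G\ext{(V-Q)Z}_\chi-G\Big({\sum}'\chi(\xi)\,pU_\xi^{p-1}Z_\xi\Big).
\end{equation}
The second term is $o(\ve)$ by \eqref{V} and \eqref{dec}. In the third term, the sum is twisted and is bounded by $C\ve^p\le C\ve$ in view of \eqref{sums}. So this term is $o(\ve)$ by \eqref{osc}. Using \eqref{far} in the first term, we get
$$
E=\tfrac\lambda2\,m\Psi+o(\ve),\qquad \Psi(x)={\sum}'\chi(\xi)|x-\xi|^{-\lambda}.
$$

Now write $\Psi$ as half the sum, with signs $\chi(\xi)$, of the differences between the values of $|x-\xi|^{-\lambda}\one_{\{x\notin B_\xi\}}$ at $\xi$ and at $R_1\xi$. A bounded number of these differences are $O(k^\lambda)$, and the others are $O(k^{-1}|x-\xi|^{-\lambda-1})$. Since $\lambda>1$, \eqref{sums} gives $\|\Psi\|\le Ck^\lambda$, and dominated convergence gives
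$$
(\pi/k)^\lambda\,\Psi(\xi_0)\to D(\lambda,\tau).
$$
Also $|\Psi-\Psi(\xi_0)|\le Ck^\lambda\sigma$ on $B$. Consequently
$$
e=-\tfrac\lambda2\,m\,(k/\pi)^\lambda\big(D(\lambda,\tau)+o(1)\big).
$$
By \eqref{sign}, for large $k$ the function $e$ has opposite signs at the points of $\mathcal C$ with $s=s_1$ and with $s=s_2$. As $\mathcal C$ is connected, $e$ vanishes at some point of $\mathcal C$. Call its order $s_k$ and its solution $u_k$. At this point \eqref{phi} provides a nonzero bounded twisted solution $\varphi$ of the linearized equation in \eqref{sph}.

It remains to see that $\varphi\notin\mathcal J_{u_k}$. The conformal vector fields form the representation $\R^{N+1}\oplus\bigwedge^2\R^{N+1}$ of the orthogonal group. On it, the eigenvalues of $R_1$ have the form $e^{i\pi j/k}$ with $|j|\le2$. Since $u_k\circ R_1=u_k$, the space $\mathcal J_{u_k}$ is an equivariant image of this representation. So $-1$ is not an eigenvalue of $R_1$ on $\mathcal J_{u_k}$, whereas $\varphi\circ R_1=-\varphi$. Hence $u_k$ is degenerate, and $\mathcal E(u_k)\to\infty$ by \eqref{energy}. \qed

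\section{Proof of Theorem \ref{generic}}

Here we are in case (A). We first show that, for large $k$, the equation $\varphi=G(V\varphi)$ at $u_k$ has no nonzero bounded $H_k$-invariant solution.

Suppose that it has one along a sequence $k\to\infty$. Write $\varphi=a\ext Z+\omega$ with $\ell(\omega)=0$, normalized by $|a|+\|\omega\|=1$. Then
$$
\omega-G(V\omega)=aE,\qquad E=G(V\ext Z)-\ext Z .
$$
Formula \eqref{E} holds with $\chi$ replaced by $1$. Its last term is still $o(1)$, because the sum inside it is bounded and tends to zero off $T$. Hence $E=\sum'Z_\xi+o(1)$. This function is bounded, tends to zero off $T$, and satisfies $\ell(E)=\frac\lambda2t+o(1)$.

By Lemma \ref{limit} and the convergence of fixed points proved above, $(v,t)\to(1,1)$. So $V\to p$ off $T$, and \eqref{dec} and \eqref{V} give
$$
\omega=\ext{K\omega}+pG\omega+aE+o(1).
$$
The terms $\ext{K\omega}$ and $aE$ are bounded and tend to zero in measure. Applying $G$, we get $(I-pG)G\omega=o(1)$. The functions $G\omega$ are equicontinuous and their limits lie in $C_H$, so $G\omega\to0$ by \eqref{inv}. On $B$ we are left with $\omega-K\omega=aE+o(1)$. Lemma \ref{ball} with $c=0$ gives $a\,\ell(E)\to0$, hence $a\to0$, and then $\|\omega\|\to0$. This contradicts the normalization.

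\medskip
Fix a large $k$. By the Fredholm alternative, $I-GV$ is invertible on continuous $H_k$-invariant functions. The implicit function theorem then extends $u_k$ to a continuous family of $H_k$-invariant solutions $u^s$, for $s$ near $s_k$.

Along this family, the compact self-adjoint operator $V^{1/2}GV^{1/2}$ on the twisted functions of $L^2(\Sp)$ is norm continuous in $s$. It has the eigenvalue $1$ at $s=s_k$, and so has an eigenvalue $\kappa_s\to1$ as $s\to s_k$. This yields a nonzero twisted function $\varphi$ of finite energy with $G(V\varphi)=\kappa_s\varphi$. It is orthogonal to $\mathcal J_{u^s}$, because $R_1$ acts isometrically and does not have the eigenvalue $-1$ on $\mathcal J_{u^s}$. Thus $\delta(u^s)\le|1-\kappa_s|\to0$, while $\mathcal E(u^s)\to\mathcal E(u_k)$.

For $n\ge1$, let $\Omega_n$ be the interior of the set of $s\in(0,\frac N2-1)$ for which there is a solution $u$ with $\mathcal E(u)>n$ and $\delta(u)<\Phi(\mathcal E(u))$. We have just seen that $\Omega_n$ contains $s_k$ for large $k$. Since the interval $I$ was arbitrary, $\Omega_n$ is dense. By Baire's theorem, $\bigcap_n\Omega_n$ is a dense $G_\delta$ set, and its elements have the required property. \qed

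\end{document}
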